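\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[A short proof of Rabier's regularity theorem]{A short proof of Rabier's
$L^{p}$ regularity theorem for homogeneous elliptic operators on $\R^{N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an elliptic operator on $\R^{N}$ with constant complex coefficients
and only terms of order $m$, and let $1<p<\infty$. Rabier proved that, under
the obvious necessary condition on $Au$, the derivatives of $u$ of a given
order $k\geq 0$ belong to $L^{p}$ exactly when the mean of $|u|$ over the ball
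of radius $R$ is $o(R^{k})$. We give a short proof of the full theorem, based
on the dilates $u(R\,\cdot)$. The necessity is Taylor's formula in the variable
$R$. For the sufficiency, the equation is differentiated before it is solved,
so that no fundamental solution, quotient space or density theorem is needed.
The version for Douglis--Nirenberg systems follows by Cramer's rule.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Function spaces are over $\R^{N}$ when no domain is shown, and $1<p<\infty$
throughout. Harmonic polynomials show that $\Delta u\in L^{p}$ does not force
the second derivatives of $u$ into $L^{p}$. How much must be known about $u$ at
infinity to draw this conclusion? Sufficient conditions can be found in the
work of Nirenberg and Walker \cite{NiWa73} and of Galdi
\cite[Remark V.5.3]{Ga11}. The complete answer is due to Rabier \cite{Ra18}. It
covers every operator
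\begin{equation}\label{A}
A=\sum_{|\gamma|=m}a_{\gamma}\partial^{\gamma}
\quad\text{such that}\quad
A(\xi):=\sum_{|\gamma|=m}a_{\gamma}\xi^{\gamma}\neq 0
\ \text{ on }\R^{N}\setminus\{0\},
\end{equation}
where the $a_{\gamma}$ are complex constants.

The answer involves the homogeneous Sobolev spaces
\begin{equation}\label{Dk}
D^{k,p}:=\{u\in\cD':\partial^{\alpha}u\in L^{p}\text{ whenever }|\alpha|=k\},
\qquad k\in\N_{0},
\end{equation}
and, for $s\in\R$ and $1\leq q<\infty$, the spaces
\begin{equation}\label{M}
M_{0}^{s,q}:=\Big\{u\in L^{q}_{loc}:
\lim_{R\to\infty}R^{-s-N/q}\|u\|_{q,B_{R}}=0\Big\}
\end{equation}
of functions whose $L^{q}$ mean over the ball $B_{R}$ is $o(R^{s})$. Its basic
case is the following.

\begin{theorem}[Rabier]\label{thA}
A distribution $u$ with $Au\in L^{p}$ belongs to $D^{m,p}$ if and only if it
belongs to $M_{0}^{m,1}$.
\end{theorem}

The main theorem of \cite[Section 4]{Ra18} characterizes $D^{k,p}$ in this way
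for every $k\geq 0$, with $Au$ in a space of possibly negative order, and
includes a finer estimate of the growth of $u$. It is restated below as
Theorem~\ref{main}, and our purpose is to give it a simpler proof.

The only earlier proof known to us is the original one. There, the sufficiency
is obtained by showing that $A$ maps $D^{k,p}$ onto $D^{k-m,p}$ and comparing
$u$ with a solution $v\in D^{k,p}$ of $Av=Au$. The surjectivity takes a
fundamental solution (built with finite part integrals when $m\geq N$), the
completeness of $D^{k,p}$ modulo polynomials, Sobolev's density theorem and a
dimension count for $A$-harmonic polynomials. The necessity, which is also
needed to control $v$, comes from iterating an inequality between concentric
balls.

We never construct $v$. If $|\alpha|=k$, then $w:=\partial^{\alpha}u$ satisfies
an equation of the form
\[
Aw=\sum_{|\gamma|=m}\partial^{\gamma}f_{\gamma},\qquad f_{\gamma}\in L^{p},
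\]
whatever the value of $k$. Both sides have order $m$, so Fourier multipliers of
degree $0$ provide a solution in $L^{p}$ at once. The growth hypothesis
survives the differentiation in the weak form $w(R\,\cdot)\to 0$, and this is
enough to identify $w$ with that solution.

The condition $w(R\,\cdot)\to 0$, as a means of excluding polynomials, was
introduced by Bourdaud \cite{Bo88} in the study of homogeneous Besov spaces.
Chemin's space $\cS'_{h}$ serves the same purpose; see \cite{BaChDa11} and, for
a comparison, \cite{Co22}. Conditions of this kind are also used to remove the
harmonic part of the pressure in fluid mechanics, for instance by Cobb
\cite{Co21}. From \cite{Ra18} we keep the multipliers $\xi^{\gamma}/A(\xi)$,
the classical Fourier proof of Liouville's theorem and the idea of integrating
along rays. Thus the tools are all known, and the simplification lies in how
they are combined. The longer route of \cite{Ra18} also yields an isomorphism
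theorem of independent interest, which we neither use nor reprove.

Besides the basic calculus of distributions, we rely on three textbook facts,
each of which is also used in the original proof.
\begin{itemize}
\item[(F1)] A tempered distribution whose Fourier transform is supported in
$\{0\}$ is a polynomial (see \cite[Theorem 2.3.4]{Ho83}).
\item[(F2)] A distribution whose first derivatives are in $L^{p}_{loc}$ is in
$L^{p}_{loc}$. Hence $D^{k,p}\subset W^{k,p}_{loc}$ for $k\in\N_{0}$
(see \cite[Section 1.1.2]{Ma11}).
\item[(F3)] (Mikhlin) If $\sigma\in C^{\infty}(\R^{N}\setminus\{0\})$ is
homogeneous of degree $0$, the map
$f\mapsto\mathcal{F}^{-1}(\sigma\widehat{f}\,)$ extends from $\cS$ to a
bounded operator on $L^{p}$ (see \cite[Chapter IV, Theorem 3]{St70}).
\end{itemize}

Section~\ref{spaces} translates (\ref{M}) into a statement about dilates.
Section~\ref{embedding} contains the necessity and Section~\ref{regularity}
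the sufficiency; the two arguments are independent. Systems are treated in
Section~\ref{systems}. We do not revisit exterior domains, since that case is
derived in \cite[Section 5]{Ra18} from the whole space results proved here.

\medskip
\noindent\textbf{Notation.} We write $\N_{0}:=\{0,1,2,\dots\}$,
$B_{R}:=\{x\in\R^{N}:|x|<R\}$ and $B:=B_{1}$. The norm of $L^{q}(E)$ is
$\|\cdot\|_{q,E}$. The length of a multi-index $\alpha$ is $|\alpha|$, and
$|\nabla^{j}u|$ is the euclidean norm of the array of all $N^{j}$ derivatives
$\partial_{i_{1}}\cdots\partial_{i_{j}}u$. The symbols $\cD'$, $\cS$, $\cS'$
and $\widehat{u}=\mathcal{F}u$ have their usual meaning. The trivial value
$m=0$ is allowed in (\ref{A}), and the factor $i^{m}$ used in \cite{Ra18} is
absorbed into the coefficients. All limits in $R$ are taken as $R\to\infty$.

\section{The spaces $M_{0}^{s,q}$ and dilations}\label{spaces}

For a function or distribution $u$ and $R>0$, let $u_{R}(x):=u(Rx)$. When
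$u\in L^{q}_{loc}$, a change of variables gives
\begin{equation}\label{scale}
\|u_{R}\|_{q,B}=R^{-N/q}\|u\|_{q,B_{R}},
\end{equation}
and therefore
\begin{equation}\label{dil}
u\in M_{0}^{s,q}\iff R^{-s}u_{R}\to 0\text{ in }L^{q}(B).
\end{equation}
From (\ref{scale}), (\ref{dil}) and H\"older's inequality on $B$, we read off
\begin{equation}\label{incl}
L^{q}\subset M_{0}^{s,q}\ \text{ if }s>-N/q,
\qquad
M_{0}^{s,q}\subset M_{0}^{s,1}\ \text{ for every }s.
\end{equation}

Unlike convergence in $L^{q}(B)$, convergence in $\cD'(B)$ is preserved by
differentiation. This leads us to the vector space
\[
\cV:=\{w\in\cS':w_{R}\to 0\text{ in }\cD'(B)\}
\]
of tempered distributions that tend to zero at infinity in Bourdaud's sense.

\begin{lemma}\label{deriv}
If $k\in\N_{0}$, $u\in M_{0}^{k,1}$ and $|\alpha|=k$, then
$\partial^{\alpha}u\in\cV$. In particular, $L^{p}\subset\cV$.
\end{lemma}

\begin{proof}
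Since $\|u\|_{1,B_{R}}=O(R^{k+N})$, the integral of $(1+|x|)^{-k-N-1}|u|$ over
$B_{2^{j+1}}\setminus B_{2^{j}}$ is $O(2^{-j})$. Thus
$(1+|x|)^{-k-N-1}u\in L^{1}$, so that $u$ and $\partial^{\alpha}u$ are
tempered. By the chain rule and (\ref{dil}),
\[
(\partial^{\alpha}u)_{R}=\partial^{\alpha}(R^{-k}u_{R})\to 0
\quad\text{in }\cD'(B).
\]
The last assertion is the case $k=0$, because $L^{p}\subset M_{0}^{0,1}$ by
(\ref{incl}).
\end{proof}

\begin{lemma}\label{liouville}
If $h\in\cV$ and $Ah=0$, then $h=0$.
\end{lemma}

\begin{proof}
We have $A(\xi)\widehat{h}=0$, so $h$ is a polynomial by (\ref{A}) and (F1).
Suppose that $h\neq 0$ and let $d\geq 0$ be its degree. Then $R^{-d}h_{R}$
converges uniformly on $B$ to the homogeneous part of $h$ of degree $d$, which
is not zero. This contradicts $h_{R}\to 0$ in $\cD'(B)$.
\end{proof}

\section{Embedding of $D^{k,p}$ into $M_{0}^{s,p}$}\label{embedding}

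By (\ref{dil}), the growth of $u$ is that of the curve $R\mapsto u_{R}$ in
$L^{p}(B)$. We estimate it by expanding at $R=1$.

\begin{theorem}\label{growth}
Let $k\in\N_{0}$ and $\theta:=\min\{1,N/p\}$. Then $D^{k,p}\subset M_{0}^{s,p}$
for every $s>k-\theta$.
\end{theorem}

\begin{proof}
The case $k=0$ is contained in (\ref{incl}), so let $k\geq 1$ and fix
$R\geq 1$. Suppose first that $u\in C^{\infty}$. For $x\in B$, the function
$\phi(t):=u(tx)$ satisfies $|\phi^{(j)}(t)|\leq|(\nabla^{j}u)(tx)|$ by the
Cauchy--Schwarz inequality. Taylor's formula
\[
\phi(R)=\sum_{j<k}\frac{(R-1)^{j}}{j!}\,\phi^{(j)}(1)
+\int_{1}^{R}\frac{(R-t)^{k-1}}{(k-1)!}\,\phi^{(k)}(t)\,dt
\]
therefore gives
\[
|u(Rx)|\leq R^{k-1}\Big(\sum_{j<k}|\nabla^{j}u(x)|
+\int_{1}^{R}|(\nabla^{k}u)(tx)|\,dt\Big).
\]
Take norms in $L^{p}(B)$. By Minkowski's integral inequality and
(\ref{scale}),
\begin{equation}\label{taylor}
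\|u_{R}\|_{p,B}\leq R^{k-1}\Big(\sum_{j<k}\|\nabla^{j}u\|_{p,B}
+\|\nabla^{k}u\|_{p,B_{R}}\int_{1}^{R}t^{-N/p}\,dt\Big).
\end{equation}

Now let $u\in D^{k,p}$. By (F2), its mollifications converge to $u$ in
$W^{k,p}(B_{R})$, so (\ref{taylor}) holds for $u$. The norms on the right are
bounded independently of $R$, and $t^{-N/p}\leq R^{1-\theta}t^{-1}$ for
$1\leq t\leq R$. Hence $\|u_{R}\|_{p,B}=O(R^{k-\theta}\log R)$, which is
$o(R^{s})$ when $s>k-\theta$.
\end{proof}

More detailed information on the behavior at infinity of the functions of
$D^{k,p}$ is available in \cite{HaKa95} and \cite{Ra16}.

\section{Regularity}\label{regularity}

For $\ell\in\N_{0}$, let
\begin{equation}\label{neg}
D^{-\ell,p}:=\Big\{\sum_{|\beta|=\ell}\partial^{\beta}f_{\beta}:
f_{\beta}\in L^{p}\Big\}.
\end{equation}
This is the same space of distributions as in \cite{Ra18}, where it is
introduced as the dual of $D^{\ell,p'}$ modulo polynomials of degree less than
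$\ell$, with $p'=p/(p-1)$. Indeed, $\nabla^{\ell}$ embeds that quotient
isometrically into a vector-valued $L^{p'}$ space, and (\ref{neg}) follows from
the Hahn--Banach theorem.

Both (\ref{Dk}) and (\ref{neg}) give $D^{0,p}=L^{p}$. A first order derivative
maps $D^{\kappa,p}$ into $D^{\kappa-1,p}$, by (\ref{Dk}) if $\kappa\geq 1$ and
by (\ref{neg}) if $\kappa\leq 0$. Consequently,
\begin{equation}\label{shift}
\partial^{\alpha}D^{\kappa,p}\subset D^{\kappa-|\alpha|,p}
\quad\text{for every }\kappa\in\Z\text{ and every }\alpha.
\end{equation}
This will reduce all orders to the single one in the next lemma.

\begin{lemma}\label{zero}
If $w\in\cV$ and $Aw\in D^{-m,p}$, then $w\in L^{p}$.
\end{lemma}

\begin{proof}
For $|\gamma|=m$, let $T_{\gamma}$ be the bounded operator on $L^{p}$ given by
(F3) with $\sigma(\xi)=\xi^{\gamma}/A(\xi)$. Then
\begin{equation}\label{AT}
AT_{\gamma}f=\partial^{\gamma}f\quad\text{for every }f\in L^{p}.
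\end{equation}
Indeed, the two sides have the same Fourier transform when $f\in\cS$, and both
are continuous from $L^{p}$ to $\cS'$.

Write $Aw=\sum_{|\gamma|=m}\partial^{\gamma}f_{\gamma}$ with
$f_{\gamma}\in L^{p}$ and set
$g:=\sum_{|\gamma|=m}T_{\gamma}f_{\gamma}\in L^{p}$. Then $A(w-g)=0$ by
(\ref{AT}), and $w-g\in\cV$ by Lemma~\ref{deriv}. By Lemma~\ref{liouville},
$w=g$.
\end{proof}

Here is the main theorem of \cite{Ra18} in full. Theorem~\ref{thA} is the
equivalence of (i) and (iii) for $\kappa=0$.

\begin{theorem}[Rabier]\label{main}
Let $A$ be as in (\ref{A}), let $1<p<\infty$ and let $\kappa\geq -m$ be an
integer. Set $k:=m+\kappa$. For every $u\in\cD'$ with $Au\in D^{\kappa,p}$,
these three conditions are equivalent:
\begin{itemize}
\item[(i)] $u\in D^{k,p}$.
\item[(ii)] $u\in M_{0}^{s,p}$ for all $s>k-N/p$ when $p>N$, and for all
$s>k-1$ when $p\leq N$.
\item[(iii)] $u\in M_{0}^{k,1}$.
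\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). This is Theorem~\ref{growth}.

(ii) $\Rightarrow$ (iii). Take $s=k$ and use (\ref{incl}).

(iii) $\Rightarrow$ (i). Let $|\alpha|=k$. Then $\partial^{\alpha}u\in\cV$ by
Lemma~\ref{deriv}, and
$A\partial^{\alpha}u=\partial^{\alpha}Au\in D^{\kappa-k,p}=D^{-m,p}$ by
(\ref{shift}). Lemma~\ref{zero} gives $\partial^{\alpha}u\in L^{p}$.
\end{proof}

\begin{remark}\label{weak}
In the last step, (iii) was used only through its consequence
\begin{itemize}
\item[(iv)] $u\in\cS'$ and $R^{-k}u_{R}\to 0$ in $\cD'(B)$,
\end{itemize}
so (iv) may be added to the list. Moreover, (i) and (iv) remain equivalent when
$\kappa<-m$, a range left aside in \cite{Ra18} because the functions of
$D^{k,p}$ then obey no growth bound. To see this, let $\ell:=-k>0$. If
$u=\sum_{|\beta|=\ell}\partial^{\beta}f_{\beta}$ with $f_{\beta}\in L^{p}$,
then $u\in\cS'$ and
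$R^{\ell}u_{R}=\sum\partial^{\beta}\big((f_{\beta})_{R}\big)\to 0$ in
$\cD'(B)$. Conversely, assume (iv) and write
$Au=\sum\partial^{\beta+\gamma}f_{\beta\gamma}$ with $|\beta|=\ell$,
$|\gamma|=m$ and $f_{\beta\gamma}\in L^{p}$. By (\ref{AT}),
$v:=\sum\partial^{\beta}T_{\gamma}f_{\beta\gamma}\in D^{k,p}$ solves $Av=Au$.
Both $u$ and $v$ satisfy (iv) and so, as $k<0$, both are in $\cV$. Hence $u=v$
by Lemma~\ref{liouville}.
\end{remark}

\section{Systems}\label{systems}

For $1\leq j\leq n$, let $m_{j}\geq 0$ and $\kappa_{j}\geq -m_{j}$ be integers
and set $k_{j}:=m_{j}+\kappa_{j}$. Consider an $n\times n$ matrix
$\mathbf{A}=(A_{j\ell})$ of differential operators with constant coefficients,
in which $A_{j\ell}$ has only terms of order $k_{\ell}-\kappa_{j}$ (and is $0$
if this number is negative). Assume that $\det\mathbf{A}(\xi)\neq 0$ for
$\xi\in\R^{N}\setminus\{0\}$, which is ellipticity in the sense of Douglis and
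Nirenberg.

In \cite[Section 6]{Ra18}, Malgrange's device \cite{Ma56} of passing to the
determinant serves to prove an isomorphism theorem for $\mathbf{A}$, from which
the regularity theorem is deduced. Applied to $\mathbf{u}$ itself, the same
device gives the regularity theorem directly, one component at a time.

\begin{theorem}\label{sys}
Let $\mathbf{u}=(u_{1},\dots,u_{n})\in(\cD')^{n}$ satisfy
$(\mathbf{Au})_{j}\in D^{\kappa_{j},p}$ for $1\leq j\leq n$. Then, for each
$\ell$, conditions (i), (ii) and (iii) of Theorem~\ref{main} are equivalent for
$u=u_{\ell}$ and $k=k_{\ell}$.
\end{theorem}

\begin{proof}
The entries of $\mathbf{A}$ commute, so $L:=\det\mathbf{A}$ is well defined. It
is an operator of the form (\ref{A}), of order $\mu:=m_{1}+\dots+m_{n}$. The
cofactor $C_{j\ell}$ of $A_{j\ell}$ is $0$ or has only terms of order
$\mu-k_{\ell}+\kappa_{j}$. By Cramer's rule and (\ref{shift}),
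\[
Lu_{\ell}=\sum_{j=1}^{n}C_{j\ell}(\mathbf{Au})_{j}\in D^{k_{\ell}-\mu,p}.
\]
Apply Theorem~\ref{main} to $L$, with $\kappa=k_{\ell}-\mu\geq-\mu$.
\end{proof}

\end{document}
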